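# Samples and half-planes: a short proof of the Jeandel–Theyssier characterisation of existential MSO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeandel and Theyssier proved that a set of colourings of $\mathbb Z^2$ is definable in existential monadic second-order logic if and only if it is the projection of a doubly-marked set of finite type. We give a self-contained proof consisting of one pigeonhole argument and one tile set with four rules. It needs no locality theorem, no pattern-counting normal form and no closure properties. The same tile set, with the markers dropped, also yields their logical characterisation of sofic subshifts.

## 1. Introduction

A *configuration* is a map $M:\mathbb Z^2\to A$, where $A$ is a finite set of colours. We view it as a structure with equality, the four unit translations as function symbols, and a predicate $P_a$ for each colour $a$. An *EMSO sentence* has the form $\exists X_1\dots\exists X_n\,\varphi$, where the $X_i$ range over sets of cells and $\varphi$ is first-order.

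A *subshift of finite type* (SFT) is the set of configurations over a finite alphabet $\Gamma$ that avoid a finite list of finite patterns. A *projection* is a map $\pi:\Gamma\to A$ applied cell by cell. Projections of SFTs are called *sofic*.

Given $\Gamma_0,\Gamma_1\subseteq\Gamma$, a configuration is *marked* if it contains a symbol of $\Gamma_0$ and a symbol of $\Gamma_1$. The marked configurations of an SFT form a *doubly-marked set of finite type*.

Our subject is the main theorem of Jeandel and Theyssier.

**Theorem A** ([1, §6]). *A set of configurations is EMSO-definable if and only if it is the projection of a doubly-marked set of finite type.*

We also prove its two companions. Let $S_{\le k}(W)$ be the set of configurations in which the finite pattern $W$ occurs at most $k$ times.

**Theorem B** ([1, §4.3]). *A set is sofic if and only if it is defined by a sentence $\exists\bar X\,\forall x_1\dots\forall x_p\,\psi$ with $\psi$ quantifier-free. One can always take $p=1$.*

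**Theorem C** ([1, §4.2]). *A set is defined by a universal sentence if and only if it is obtained from sets $S_{\le k}(W)$ by finite (possibly empty) unions and intersections.*

### Earlier proofs

The proof of Theorem A in [1, 2] adapts the approach of Giammarresi, Restivo, Seibert and Thomas [3] for finite pictures. It has three stages.

1. Hanf's locality theorem [4], which is quoted, reduces a first-order sentence to unions and intersections of conditions "$W$ occurs exactly, or at least, $k$ times".
2. Each condition is checked by tiles. The two markers are made unique, the rectangle they span and its border are constructed, and occurrences are counted inside it.
3. Closure under union and intersection is proved. An intersection has four markers, so a further rectangle is needed to return to two.

Stages 2 and 3 are presented there as a sketch. I know of no other proof of Theorem A. Later work on this logic [5, 6] concerns quantifier hierarchies and decision problems.

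There are two known alternatives to Hanf's theorem. Durand and Grandjean [7] eliminate quantifiers in favour of counting statements, and Grandjean, Olive and Richard [8] use this to simplify [3]. On the plane, this would replace stage 1 and leave stages 2 and 3. Schwentick and Barthelmann [9] derive a local $\exists^*\forall$ normal form from Gaifman's locality theorem. The statement of Lemma 1 below is essentially their normal form, specialised to the plane.

In [1], Theorems B and C rest on a separate, one-sided version of Hanf's theorem. In [2], Theorem B is proved by a separate clause-by-clause elimination of variables.

### What is new

The theorems are those of [1]. The contribution is a proof of Theorem A that replaces all three stages by two observations.

* **Samples (§3).** The innermost quantifier of a formula need only range over finitely many terms and a bounded *sample* of cells. The sample does not depend on the outer variables, and one universal quantifier certifies it. So it can be guessed in advance, whatever the quantifier prefix.
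* **Half-planes (§4).** A point is the corner of two half-planes. Take as markers "a cell lying in none of the half-planes" and "a cell lying in all of them". These two markers force any number of points to exist at once. They need not be unique, and no rectangle is built.

Theorem B then follows from the same tile set (§5). Theorem C is included for completeness (§6). Its proof is the elimination of [7] with signs tracked, and nothing else depends on it.

Several ingredients are borrowed. The fact that $m$ inequations cannot exclude $m+1$ elements underlies the classical treatment of monadic logic with equality [10], and is used in [2, 7]. In [7], the elements of small sets are also named by constants, in order to evaluate existential sentences in a fixed structure. Replacing a quantifier by finitely many test terms is familiar from [11]. North/east bits and constant layers both appear in [1].

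## 2. Conventions and the easy direction

Every term can be written $x+v$, with $x$ a variable and $v\in\mathbb Z^2$. An atom is either an equation or a *test* $P(x+v)$, where $P$ is a colour predicate or a set variable. We allow *true* and *false* as formulas, but do not count them as atoms.

An equation with the same variable on both sides can be replaced by its truth value. Any other equation can be solved for either of its two variables, because translations are invertible.

Let $\Sigma\subseteq\Gamma^{\mathbb Z^2}$ be an SFT and $\pi$ a projection. Take a set variable $X_g$ for each $g\in\Gamma$. Let $\rho(z)$ be the quantifier-free formula saying that exactly one $X_g$ contains $z$, that $P_{\pi(g)}(z)$ holds for this $g$, and that the sets $X_g$ spell no forbidden pattern at $z$. Then $\exists\bar X\,\forall z\,\rho$ defines $\pi(\Sigma)$, and

$$\exists\bar X\,\Big(\forall z\,\rho\ \wedge\ \exists y_0\bigvee_{g\in\Gamma_0}X_g(y_0)\ \wedge\ \exists y_1\bigvee_{g\in\Gamma_1}X_g(y_1)\Big)$$

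defines the projection of the marked configurations of $\Sigma$. This proves the easy directions of Theorems A and B, the latter with $p=1$.

## 3. One universal quantifier suffices

**Lemma 1.** *Over configurations, every first-order formula $\varphi$, possibly with free point and set variables, is equivalent to a formula $\exists\bar w\,\forall z\,\theta$ with $\theta$ quantifier-free and no new free variables.*

*Proof.* Take $\varphi$ in prenex form, not using the variable $z$, and induct on the number of quantifiers. If there are none, take $\theta=\varphi$.

Otherwise $\varphi$ ends in $\exists y\,\psi(y)$ or $\forall y\,\psi(y)$, where $\psi$ is quantifier-free and may contain other variables. By §2, we may assume that the atoms of $\psi$ containing $y$ are tests $\alpha_1(y),\dots,\alpha_r(y)$ and equations $y=t_1,\dots,y=t_m$, where no $t_i$ contains $y$. Call two cells *alike* if they pass the same tests $\alpha_i$. This equivalence relation has at most $2^r$ classes.

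Take new variables $\bar u=(u_1,\dots,u_\ell)$, where $\ell=2^r(m+1)$. Let $\sigma(\bar u,z)$ be the quantifier-free formula

> $z$ is one of the $u_j$, or there are $m+1$ pairwise distinct cells among the $u_j$ that are all like $z$.

Call $\bar u$ a *sample* if $\forall z\,\sigma(\bar u,z)$ holds. Samples exist: pick $m+1$ cells from each class, or the whole class if it is smaller, and repeat entries to reach length $\ell$.

Let $L$ be the list of terms $t_1,\dots,t_m,u_1,\dots,u_\ell$. For all values of all the variables:

$$\text{if }\sigma(\bar u,y)\text{ holds, then }\psi(y)\leftrightarrow\psi(s)\text{ holds for some }s\in L.\tag{$*$}$$

This is trivial if $y$ equals a member of $L$. If it does not, then $y$ is like $m+1$ distinct cells $u_j$, and one of these differs from all of $t_1,\dots,t_m$. That $u_j$ and $y$ pass the same tests, and both fail all $m$ equations. This proves $(*)$.

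So when $\bar u$ is a sample, we have, for all values of the outer variables,

$$\exists y\,\psi(y)\iff\bigvee_{s\in L}\psi(s),\qquad\qquad \forall y\,\psi(y)\iff\bigwedge_{s\in L}\psi(s).$$

Make the appropriate replacement in $\varphi$. The result $\varphi'$ has one quantifier fewer, and is equivalent to $\varphi$ whenever $\bar u$ is a sample. By induction, $\varphi'$ is equivalent to some $\exists\bar w'\,\forall z\,\theta'$. Since samples exist,

$$\varphi\iff\exists\bar u\,\big(\forall z\,\sigma\ \wedge\ \varphi'\big)\iff\exists\bar u\,\exists\bar w'\,\forall z\,(\sigma\wedge\theta').\qquad\blacksquare$$

## 4. Two markers suffice

**Lemma 2.** *A sentence $\exists\bar X\,\exists w_1\dots\exists w_k\,\forall z\,\theta$, with $\theta$ quantifier-free, defines the projection of a doubly-marked set of finite type.*

*Proof.* A symbol of $\Gamma$ consists of a colour from $A$, which $\pi$ returns, together with:

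* one bit for each set variable $X_j$;
* two bits $H_i,V_i$ for each variable $w_i$;
* one bit $B_\beta$ for each atom $\beta$ of $\theta$ that does not contain $z$.

Let $\Gamma_0$ consist of the symbols in which all the $H_i$ and $V_i$ are $0$, and $\Gamma_1$ of those in which they are all $1$. With $e_1=(1,0)$ and $e_2=(0,1)$, define the *corner condition*

$$C_i(z):=H_i(z)\wedge\neg H_i(z-e_1)\wedge V_i(z)\wedge\neg V_i(z-e_2).$$

Translate atoms into conditions on the symbols near $z$ as follows:

$$P(z+v)^*:=P(z+v),\qquad (z+v=w_i)^*:=C_i(z+v),\qquad \beta^*:=B_\beta(z).$$

An equation with $z$ on both sides is translated as its truth value. Translating every atom of $\theta$ gives a condition $\theta^*$.

Let $\Sigma$ be defined by the following rules, imposed at every cell $z$ for all $i$ and $\beta$. Each rule inspects finitely many cells at fixed offsets from $z$, so $\Sigma$ is an SFT.

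* **(R1)** $H_i(z+e_2)=H_i(z)\le H_i(z+e_1)$ and $V_i(z+e_1)=V_i(z)\le V_i(z+e_2)$.
* **(R2)** $B_\beta(z)=B_\beta(z+e_1)=B_\beta(z+e_2)$.
* **(R3)** If $w_i$ occurs in $\beta$ and $C_i(z)$ holds, then $B_\beta(z)$ is the truth value of $(\beta[w_i:=z])^*$.
* **(R4)** $\theta^*$ holds at $z$.

Rule (R1) says that $H_i$ is constant or the indicator of a half-plane $[a_i,\infty)\times\mathbb Z$, and that $V_i$ is constant or the indicator of a half-plane $\mathbb Z\times[b_i,\infty)$. If the configuration is marked, none of these layers is constant. Conversely, if none is constant, then $\Gamma_0$ occurs far to the south-west and $\Gamma_1$ far to the north-east.

So (R1) and the markers say exactly that the layers $H_i,V_i$ encode points $w_i=(a_i,b_i)$, which are otherwise arbitrary. Then $C_i(z)$ means $z=w_i$, and every atom containing $z$ agrees with its translation.

Each $\beta$ contains some $w_i$, and $\beta[w_i:=z]$ is an atom containing $z$ whose value at $z=w_i$ is that of $\beta$. So (R2) and (R3) now say exactly that each $B_\beta$ is everywhere equal to the truth value of $\beta$. Given this, (R4) says exactly that $\forall z\,\theta$ holds.

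The marked configurations of $\Sigma$ are therefore precisely the encodings of the triples $(M,\bar X,\bar w)$ satisfying $\forall z\,\theta$, and $\pi$ sends each encoding to $M$. $\blacksquare$

**Proof of Theorem A.** Given an EMSO sentence $\exists\bar X\,\varphi$, apply Lemma 1 to $\varphi$ and then apply Lemma 2. The converse was proved in §2. $\blacksquare$

The same proof works on $\mathbb Z^d$ for every $d\ge1$, with $d$ half-spaces for each point and still two markers.

## 5. Dropping the markers

Without the markers, some corners may be missing. For a universal formula this does no harm, because the missing points can be placed in a second copy of the plane.

**Proof of Theorem B.** By §2, it remains to show that the set $S$ defined by $\exists\bar X\,\forall x_1\dots\forall x_p\,\psi_p$, with $\psi_p$ quantifier-free, is sofic. The proof of Lemma 1 eliminates $x_p,\dots,x_1$ in turn. It produces lists $L_j$, sample conditions $\sigma_j(\bar w,z)$, and formulas

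$$\psi_{j-1}=\bigwedge_{s\in L_j}\psi_j[x_j:=s],\qquad\qquad\theta=\sigma_p\wedge\dots\wedge\sigma_1\wedge\psi_0 .$$

Build $\Sigma$ from $\theta$ as in Lemma 2, keeping only the symbols whose bits $(B_\beta)_\beta$ are the truth values of the atoms $\beta$ in some triple $(M',\bar X',\bar w')$. No marked configuration is lost, so $S\subseteq\pi(\Sigma)$. We prove the reverse inclusion.

Take any configuration of $\Sigma$. Call its plane $\Pi$, and let $M,\bar X$ be its colour and set layers. Its bits $B_\beta$ are constant by (R2). Choose a triple $(M',\bar X',\bar w')$ realising them on a disjoint plane $\Pi'$. We evaluate quantifier-free formulas in $\Pi\sqcup\Pi'$, with translations acting on each plane separately. The rewriting of equations in §2 and the proof of $(*)$ remain valid there.

By (R1), $C_i$ holds at no more than one cell of $\Pi$. Let $w_i$ be that cell if it exists, and let $w_i=w_i'\in\Pi'$ otherwise. For $z\in\Pi$, every atom still agrees with its translation:

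* for an atom containing $z$, because $C_i(z+v)$ is still equivalent to $z+v=w_i$;
* for an atom $\beta$ containing some $w_i\in\Pi$, by the previous case, (R3) at the cell $w_i$, and (R2);
* for an atom $\beta$ whose variables all lie in $\Pi'$, by the choice of $\bar w'$.

By (R4), $\theta(\bar w,z)$ holds for every $z\in\Pi$. In particular $\psi_0$ holds.

Now fix $x_1,\dots,x_p\in\Pi$. Each $\sigma_j(\bar w,x_j)$ holds, so $(*)$ shows that $\psi_{j-1}$ implies $\psi_j$. Hence $\psi_p$ holds. Since $\psi_p$ does not mention $\bar w$, its value depends only on $\Pi$. Thus $(M,\bar X)$ satisfies $\forall\bar x\,\psi_p$, and $M\in S$. $\blacksquare$

## 6. Universal sentences

**Proof of Theorem C.** The set $S_{\le k}(W)$ is defined by the universal sentence "for all $x_0,\dots,x_k$, if $W$ occurs at each $x_i$, then two of the $x_i$ are equal". Universal sentences are closed under $\wedge$ and $\vee$, up to equivalence. This proves one direction.

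For the other, write the negation of a universal sentence as $\exists\bar x\,\exists\bar X\,\psi$ with $\psi$ quantifier-free. We eliminate the quantifiers from the inside out. At each step, disjunctive normal form reduces us to a conjunction, and conjuncts in which the variable is not free move outside the quantifier.

Set quantifiers, if there are any, disappear because

$$\exists X\,\Big(\bigwedge_i X(s_i)\wedge\bigwedge_j\neg X(t_j)\Big)\iff\bigwedge_{i,j}s_i\ne t_j .$$

For a point quantifier $\exists y$ we follow [7]. If some conjunct is $y=t$, with $y$ not in $t$, substitute $t$ for $y$. Otherwise the formula is

$$\exists y\,\big(\alpha(y)\wedge y\ne t_1\wedge\dots\wedge y\ne t_m\big),$$

where $\alpha$ is a conjunction of colour tests and their negations. Write $\#\alpha$ for the number of cells satisfying $\alpha$. The formula is then equivalent to

$$\bigvee_{j=0}^m\Big(\text{exactly $j$ distinct cells among $t_1,\dots,t_m$ satisfy $\alpha$}\ \wedge\ \#\alpha\ge j+1\Big).$$

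The first conjunct is quantifier-free. The second is a sentence, which we carry through later steps as an indivisible formula that is never negated. We end with a combination, by $\wedge$ and $\vee$ only, of sentences $\#\alpha\ge j$.

Finally, $\alpha(y)$ says that one of finitely many distinct patterns $W_1,\dots,W_h$ with a common domain occurs at $y$. Writing $\#W$ for the number of occurrences of $W$, we have

$$\#\alpha\ge j\iff\bigvee_{j_1+\dots+j_h=j}\ \ \bigwedge_{i:\,j_i>0}\#W_i\ge j_i .$$

The negation of $\#W_i\ge j_i$ defines $S_{\le j_i-1}(W_i)$, so taking complements completes the proof. $\blacksquare$
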